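\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{sublemma}{Sublemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{{\mathcal C}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\be}{{\bf 1}}
\newcommand{\BZ}{{\mathbb Z}}
\newcommand{\eps}{{\varepsilon}}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\Ve}{Vec}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
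\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\ch}{char}

\title[Non-semisimple module categories over $SL_q(2)$]{Non-semisimple module categories over representations of $SL_q(2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We extend Ostrik's classification of semisimple module categories over quantum $SL(2)$ to arbitrary abelian categories, and prove a McKay correspondence for the simple finite module categories of minimal growth.
\end{abstract}
\maketitle

\section{Introduction}
Fix an algebraically closed field $k$ and a scalar $q\in k^*$, and let $\C_q$ be the tensor category of finite dimensional representations of $SL_q(2)$. One would like to know all the actions of $\C_q$ on abelian categories. The actions on semisimple categories with finitely many simple objects were found by Etingof and Ostrik \cite{EO} for $k=\mathbb C$ and generic $q$, and by Ostrik \cite{O} for all $k$ and $q$. They correspond to graphs without ADET components, equipped with bilinear forms. A unitary version which allows infinite graphs is due to De~Commer and Yamashita \cite{DY}. When $\C_q$ is not semisimple these results miss some of the most natural examples, such as the representations of the small quantum group or of $SL_2(\mathbb F_{p^n})$.

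In this note we remove both the semisimplicity and the finiteness assumption from the main theorem of \cite{O} (Theorem \ref{main}). The ADET condition becomes the condition that the standard object acts with growth rate at least $2$. We then study the simple finite module categories (Theorem \ref{mckay}). Every self-injective algebra gives one. Those with growth rate exactly $2$, however, are very special: for $q$ a root of unity they come from finite subgroup schemes of $PGL_2$, apart from a ``Jordanian'' exception in characteristic zero. In particular, for $SL_2$ in characteristic $p$ they are precisely the categories of projective representations of finite subgroup schemes (Corollary \ref{schemes}). This is a modular counterpart of Wassermann's theorem on ergodic actions of $SU(2)$ \cite{W}. Gelaki \cite{G} classified the so-called geometrical module categories over affine group schemes; here no geometric origin is assumed.

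The proof of Theorem \ref{main} combines the derived category method of \cite{O} with tensoring by Steinberg modules, an idea which we take from the theory of abelian envelopes \cite{CEH,C,BEO} (see also \cite{FGH}). That theory concerns functors to tensor categories, whereas the exact endofunctors of an abelian category need not form an abelian category. Theorem \ref{mckay} takes most of the work. Its statements on self-injectivity and exactness parallel results of Skryabin \cite{S} on artinian module algebras, and of Coulembier, Stroi\'nski and Zorman \cite{CSZ} on finite tensor categories. The finite subgroup is produced by a theorem of Bezrukavnikov \cite{Be} together with an estimate of Gelfand--Kirillov dimension.

\section{Main Theorems}
\subsection{Quantum $SL(2)$}\label{prel}
Categories are $k$-linear and essentially small, and functors are $k$-linear. We follow the terminology of \cite{EGNO}, except that a module category may be any abelian category with a biexact action. A category is {\em finite} if it is equivalent to the category of finite dimensional modules over a finite dimensional algebra.

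Let $\cO_q$ be the coordinate Hopf algebra of $SL_q(2)$, so that $\C_q$ consists of its finite dimensional comodules. A choice of $q^{1/2}$ gives a braiding $\beta$ on $\C_q$; for $q=1$ we take the usual symmetry. Let $V$ be the standard object, with its self-duality $\iota:\be\to V\ot V$, $\eps:V\ot V\to\be$, for which $\eps\iota=-q-q^{-1}$. Let $\T_q$ be the category of tilting modules and $T_n$ the indecomposable one of highest weight $n$. Define polynomials $S_n$ by $S_n(2\cos x)=\sin((n+1)x)/\sin x$. We use the following standard facts; for (b)--(d) see \cite{AW,Do,STWZ}.

(a) (\cite[Theorem 2.4, Proposition 2.7]{O}) The category $\T_q$ is the pseudo-abelian envelope of the Temperley--Lieb category generated by $V,\iota,\eps$. The functor $K^b(\T_q)\to D^b(\C_q)$ is a monoidal equivalence.

(b) The module $V^{\ot n}$ is the direct sum of $T_n$ and of modules $T_m$ with $m<n$, and $T_{n+1}$ is a summand of $V\ot T_n$. Each $T_n$ is self-dual. The split Grothendieck ring of $\T_q$ and the Grothendieck ring of $\C_q$ are both the polynomial ring on $[V]$. The class $[T_n]$ is a sum of elements $S_m([V])$ with distinct $m\le n$, so $\dim T_n\le(n+1)^2$.

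(c) The dual Weyl module $\nabla_n$ is the cokernel of the map $\kappa_n:(V^{\ot(n-2)})^{\oplus(n-1)}\to V^{\ot n}$ which inserts $\iota$ in each position. It is simple for infinitely many $n$, which we call {\em Steinberg weights}. For these $T_n=\nabla_n$ and $[T_n]=S_n([V])$. Given $X\in\C_q$, the modules $\nabla_n\ot X$ and $\nabla_n\ot X^*$ have good filtrations for large $n$, by the tensor identity and Kempf vanishing. Hence $T_n\ot X$ is tilting for all large Steinberg weights $n$.

(d) The category $\C_q$ is semisimple if $q$ is not a root of unity, or if $q=\pm1$ and $\ch k=0$. If $\ch k=0$ and $q^2$ has finite order $l>1$, then $T_{l-1}$ is projective, and $\be$ is a summand of $T_m\ot T_m$ for $m<l-1$.

Now let $q$ be a root of unity, let $l\ge1$ be the order of $q^2$, and put $\bar q=q^{l^2}=\pm1$. The $l$-th powers of the standard generators give the Frobenius embedding $\cO_{\bar q}\subset\cO_q$, hence $\C_{\bar q}\subset\C_q$. The even part $\cO$ of $\cO_{\bar q}$ is the algebra of functions on $G=PGL_2$. The category $\C_{-1}$ is obtained from $\C_1$ by changing the sign of the associativity constraint on triples of odd objects, which affects neither the even part nor the algebra $\cO$ (see \cite{BNY}). Put $\cE=\Rep G\subset\C_q$. The weights of $X\in\cE$ are divisible by $2l$, and for any $Y$ the map $\beta_{X,Y}$ is the flip multiplied by $q^{mn/2}$ on vectors of weights $m,n$. So $\cE$ has its usual symmetry and lies in the M\"uger centre of $\C_q$.

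For a finite subgroup scheme $H\subset G$ put $\cO_H=\Ind_H^Gk\subset\cO$. This is a commutative ind-algebra in $\C_q$. Let $\C_q(H)$ be the category of its finitely generated right modules, that is, of quotients of the modules $X\ot\cO_H$ with $X\in\C_q$. For $H=1$ this is a version of the category of representations of the small quantum group. For $q=1$ it is the category of representations of the preimage of $H$ in $SL_2$. The next lemma is standard.

\begin{lemma}\label{CH}
The category $\C_q(H)$ is a finite braided tensor category. It carries an additive function which is positive on nonzero objects and is doubled by $V\ot-$.
\end{lemma}

\begin{proof}
The algebra $\cO_q$ is finite and faithfully flat on both sides over its commutative Hopf subalgebra $\cO$ \cite{AG}, hence over $\cO_H$. By \cite[Theorem 1]{T} the functor $Y\mapsto Y/Y\cO_H^+$, where $\cO_H^+$ is the augmentation ideal, identifies $\C_q(H)$ with the finite dimensional comodules over the finite dimensional coalgebra $\cO_q/\cO_q\cO_H^+$. So $\C_q(H)$ is finite, its unit $\cO_H$ is simple, and $\dim Y/Y\cO_H^+$ is the required function.

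Since $\cO$ is central in the even part of $\cO_q$, the $\cO_H$-bimodule $\cO_H$ is a summand of $\cO_q$. Thus $Y$ is a summand of the Hopf module $Y\ot_{\cO_H}\cO_q$, and so is projective over $\cO_H$. The product $\ot_{\cO_H}$ is braided because $\cE$ is M\"uger central, and is therefore biexact. Every object is the cokernel of a morphism between rigid objects $X\ot\cO_H$, hence is rigid.
\end{proof}

\subsection{Statement of the Main Theorems}
Let $\M$ be an abelian category. A {\em $q$-datum} on $\M$ is a functor $E:\M\to\M$ together with the unit $\iota:\Id\to E^2$ and counit $\eps:E^2\to\Id$ of an adjunction of $E$ with itself, such that
$$\eps\circ\iota=-q-q^{-1}.\eqno(*)$$
The functor $E$ is then exact. For $n\ge2$ let $\Pi_n(M)$ be the quotient of $E^nM$ by the images of all the maps $E^i\iota E^{n-2-i}$.

If the objects of $\M$ have finite length, let $\Gamma$ be the oriented graph whose vertices are the simple objects, with $[EL:L']$ arrows from $L$ to $L'$. The {\em growth rate} of a vertex is $\limsup a_j^{1/j}$, where $a_j$ is the number of paths of length $j$ starting there. A full subgraph is {\em closed} if no arrow leaves it. We identify an ADET graph with the oriented graph having the same adjacency matrix.

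\begin{theorem}\label{main}
Let $\M$ be any abelian category.

{\em (i)} The structures of a $\C_q$-module category on $\M$ are classified, via $E=V\ot-$, by the $q$-data such that
$$\Pi_n(M)\ne0\quad\text{for all $n\ge 2$ and all $M\ne0$.}\eqno(**)$$
Exact module functors are the same as exact functors $\Phi$ with an isomorphism $E\Phi\to\Phi E$ compatible with $\iota$ and $\eps$, and likewise for their morphisms.

{\em (ii)} If the objects of $\M$ have finite length, then $(**)$ holds if and only if every vertex of $\Gamma$ has growth rate at least $2$.

{\em (iii)} Suppose that $\M$ is locally finite, and that either $\ch k=0$ or $\M$ is semisimple. Then $(**)$ holds if and only if $\Gamma$ has no closed subgraph of ADET type.
\end{theorem}

\begin{remark}\label{ss}
If $\M$ is finite and semisimple, a $q$-datum consists of spaces $V_{ij}$ and nondegenerate forms $b_{ij}:V_{ij}\ot V_{ji}\to k$. With $g_{ij}=b_{ij}(b_{ji}^t)^{-1}$, equation $(*)$ reads $\sum_j\Tr g_{ij}=-q-q^{-1}$ for all $i$. So we recover \cite[Theorem 2.1]{O}. The ADET criterion can fail when $\ch k>0$ and $\M$ is not semisimple, see \ref{frob}.
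\end{remark}

By a {\em module subcategory} we mean a full subcategory closed under finite direct sums, subquotients and the action. A module category, or a category with a $q$-datum, is {\em simple} if it is finite, nonzero, and has no proper nonzero module subcategory. Every nonzero finite one contains a simple one, because module subcategories correspond to certain ideals of a finite dimensional algebra. In the simple case $\Gamma$ is strongly connected. Its Perron--Frobenius eigenvalue is the growth rate of every vertex, and we call it the {\em norm}.

Let $\cJ$ be the module category over $\C_1$ with one simple object given by the form $\left(\begin{smallmatrix}0&1\\-1&1\end{smallmatrix}\right)$. It corresponds to the Jordanian deformation of $SL_2$. For $q$ a root of unity, we call a module category over $\C_q$ {\em Jordanian} if $\ch k=0$ and its restriction to $\cE$ has a module subcategory equivalent to $\cJ|_\cE$.

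\begin{theorem}\label{mckay}
{\em (i)} A nonzero finite category admits a structure of simple module category over $\C_q$ if and only if its projective objects are injective. The norm of such a structure is at least $2$.

{\em (ii)} If $\M$ is simple of norm $2$, then there is $m$ such that $T_m\ot M$ is projective for all $M\in\M$. In particular $\M$ is semisimple if $\C_q$ is.

{\em (iii)} If $q$ is not a root of unity, the simple module categories of norm $2$ are the categories $\Rep\mu_n$, $n\ge1$, where $\mu_n$ lies in the diagonal torus.

{\em (iv)} Let $q$ be a root of unity. For a finite subgroup scheme $H\subset PGL_2$, every indecomposable exact module category over $\C_q(H)$ is simple of norm $2$ over $\C_q$. Conversely, every simple module category of norm $2$ which is not Jordanian arises in this way. In particular, all of them do if $\ch k>0$.
\end{theorem}

\begin{remark}
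The Jordanian exception cannot be removed, see \ref{frob}. We do not list the Jordanian categories for $q\ne1$. Nor do we list the exact module categories over $\C_q(H)$ for $q\ne1$; for the small quantum group in characteristic zero and $q$ of odd order see \cite{NSS}.
\end{remark}

\subsection{Tilting modules and the derived category}
Here we prove Theorem \ref{main} (i) and (ii). By (a), a $q$-datum is the same as an action of $\T_q$. Each $T\in\T_q$ acts by a functor with both adjoints, hence by an exact functor.

\begin{lemma}\label{st}
For any $q$-datum and any Steinberg weight $n\ge2$ we have $\Pi_n(M)\cong T_n\ot M$.
\end{lemma}

\begin{proof}
Write $V^{\ot n}=T_n\oplus T'$ and let $e$ be the projector onto $T'$. Since $T_n$ is simple, $\Hom(V^{\ot(n-2)},T_n)=0$, so $e\kappa_n=\kappa_n$. Since $e$ kills the vector of weight $n$, it is a combination of Temperley--Lieb diagrams other than the identity, so it factors through $\kappa_n$. Thus $e\ot M$ and $\kappa_n\ot M$ have the same image.
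\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (i)]
Suppose that $\C_q$ acts. For $X\ne0$ the coevaluation embeds $M$ in ${}^*X\ot X\ot M$, so $X$ kills no nonzero object. As $\Pi_n(M)=\nabla_n\ot M$, condition $(**)$ holds.

Conversely, take a $q$-datum satisfying $(**)$. Since $\T_q$ acts by exact functors, taking total complexes gives an action of $K^b(\T_q)$ on $D^b(\M)$. By (a) this is an action of $D^b(\C_q)$. Let $X\in\C_q$ and $M\in\M$, and choose a Steinberg weight $n\ge 2$ such that $T_n\ot X$ is tilting. For $i\ne0$ we get
$$T_n\ot H^i(X\ot M)=H^i((T_n\ot X)\ot M)=0.$$
So $H^i(X\ot M)=0$ by Lemma \ref{st} and $(**)$. Hence $\C_q$ preserves $\M\subset D^b(\M)$. The long exact sequence of cohomology shows that the resulting action is biexact.

Any biexact extension of the action of $\T_q$ induces an action of $D^b(\C_q)$ on $D^b(\M)$ whose pullback to $K^b(\T_q)$ is the one above. So the extension is unique. In the same way an exact $\T_q$-module functor induces a $K^b(\T_q)$-module functor of derived categories. This gives its unique $\C_q$-module structure, and the construction is compatible with morphisms.
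\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (ii)]
For a vertex $L$, the number $a_j$ is the length of $V^{\ot j}\ot L$. By (b), $V^{\ot j}$ has at least $2^j/(j+1)^2$ indecomposable summands. If $(**)$ holds, none of them kills $L$, so the growth rate is at least $2$.

If $(**)$ fails for $M$, then $\Pi_n(M)=0$ for all large $n$, since $\Pi_{n+1}$ is a quotient of $E\Pi_n$. By Lemma \ref{st}, $T_n\ot L=0$ for some Steinberg weight $n$ and a simple $L\subset M$. The additive function $T\mapsto\operatorname{length}(T\ot L)$ then vanishes on all $[V]^jS_n([V])$. So the sequence $a_j$ satisfies the linear recursion with characteristic polynomial $S_n$, and the growth rate is at most $2\cos\frac{\pi}{n+1}<2$.
\end{proof}

\subsection{Simple module categories}
Consider a finite category with a $q$-datum. A {\em dimension function with eigenvalue $\rho$} is a real function $d$, additive on short exact sequences and positive on nonzero objects, with $d(EM)=\rho\,d(M)$. If one exists, every simple module subcategory has norm $\rho$. A simple category has one by the Perron--Frobenius theorem. For $T\in\T_q$ we have $d(T\ot M)=\delta(T)d(M)$, where $\delta$ is the ring homomorphism with $\delta(V)=\rho$. If $\rho=2$ then $\delta=\dim$, and the formula holds for all objects of $\C_q$.

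In this subsection $\M$ is a simple category with a $q$-datum, with norm $\rho$ and dimension function $d$.

\begin{lemma}\label{exact}
Let $\M'$ be a finite category with a $q$-datum $E'$ and a dimension function $d'$ with eigenvalue $\rho$. Let $\Phi:\M\to\M'$ be a nonzero left or right exact functor with $\Phi E\cong E'\Phi$. Then $\Phi$ is exact, and $d'(\Phi M)=|\Phi|\,d(M)$ for a constant $|\Phi|>0$.
\end{lemma}

\begin{proof}
The function $h(M)=d'(\Phi M)$ is subadditive on short exact sequences. Let $c$ be the maximum of $h(L)/d(L)$ over the simple objects. Then $h\le cd$, and so $c>0$. The objects with $h(M)=cd(M)$ are closed under direct sums and under $E$. By subadditivity they are closed under subobjects and quotients. They include a simple object, so they exhaust $\M$. Thus $h=cd$ is additive, which forces $\Phi$ to be exact.
\end{proof}

The proof of the next statement measures non-projective parts of tensor powers, in the spirit of \cite{BS}.

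\begin{proposition}\label{proj}
The projective objects of $\M$ are injective. If $\rho\le2$, there is $m$ such that $\delta(T_m)>0$ and $T_m\ot M$ is projective for all $M$.
\end{proposition}

\begin{proof}
Tilting modules preserve projective objects, since they act by functors with exact right adjoints. Let $\M$ be the category of $R$-modules and let $\nu=R^*\ot_R-$ be the Nakayama functor. For projective $P$ we have
\begin{align*}
\Hom(M,\nu EP)&=\Hom(EP,M)^*=\Hom(P,EM)^*\\
&=\Hom(EM,\nu P)=\Hom(M,E\nu P).
\end{align*}
Hence $\nu E\cong E\nu$, and $\nu$ is exact by Lemma \ref{exact}. So $R^*$ is projective and $R$ is self-injective.

Let $\gamma(M)$ be the value of $d$ on the complement of a maximal projective summand of $M$. Projective subobjects and quotients split off, so $\gamma$ is subadditive on short exact sequences. By simplicity there is $X\in\T_q$ such that, for each simple $L$, the object $X\ot L$ has a nonzero projective subquotient, hence a nonzero projective summand. Thus $\delta(X)>0$, and for some $\theta<1$ we have $\gamma(X\ot M)\le\theta\delta(X)d(M)$, first for simple $M$ and then for all $M$. Since $X$ preserves projectives, we may replace $d(M)$ by $\gamma(M)$ here. Therefore
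\begin{equation}\label{upper}
\gamma(X^{\ot j}\ot M)\le\theta^j\delta(X)^jd(M).
\end{equation}

Let $\rho\le2$. Then $|S_m(\rho)|\le m+1$, so $0\le\delta(T_m)\le(m+1)^2$ by (b). Let $M_0$ be the sum of the simple objects, and suppose that $T_m\ot M_0$ is not projective whenever $\delta(T_m)>0$. If $a$ is the highest weight of $X$, then $X^{\ot j}$ has at least $\delta(X)^j/(aj+1)^2$ such summands $T_m$. Each contributes at least $\min_Ld(L)$ to $\gamma(X^{\ot j}\ot M_0)$. This contradicts \eqref{upper} for large $j$. So some $T_m$ with $\delta(T_m)>0$ sends all simple objects, and hence all objects, to projective ones.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (iii)]
The vertices of a closed ADET subgraph have growth rate less than $2$. Conversely, suppose that $(**)$ fails, so that $T_n\ot L=0$ for a Steinberg weight $n$ and a simple $L$. Then $T_m\ot L=0$ for all $m\ge n$. So the subquotients of sums of copies of $\bigoplus_{m<n}T_m\ot L$ form a module subcategory. It is killed by $T_n$, and it is finite by \cite[Proposition 2.14]{D}. Let $\N$ be a simple module subcategory of it. The norm of $\N$ is a root of $S_n$, hence less than $2$.

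We claim that $\N$ is semisimple. Only the case $\ch k=0$ needs proof. Take $m$ as in Proposition \ref{proj}. It suffices to show that $\be$ is a summand of $T_m\ot T_m$, which is clear if $\C_q$ is semisimple. Otherwise the projective module $T_{l-1}$ is a summand of $T_{l-1}\ot T_n\ot T_n$, so it kills $\N$. Then $m<l-1$ and (d) applies.

As $E$ is self-adjoint, the graph of $\N$ is symmetric. It is connected of norm less than $2$, so it is of ADET type. It is closed in $\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mckay} (i), (ii)]
By Proposition \ref{proj} and Theorem \ref{main} (ii), it remains only to construct a simple action on the modules over a self-injective algebra $R$. We may assume that $R$ is basic, hence Frobenius. Then $E_1=R\ot_k-$ is adjoint to itself, and $\eps\iota$ is an element of the centre $Z$ of $R$. For a unit $u\in Z$, the form $\left(\begin{smallmatrix}u^{-1}&1\\0&1\end{smallmatrix}\right)$ gives a self-adjunction of $\Id^{\oplus2}$ with $\eps\iota=2-u$. Every element of $Z$ is a sum of two units, so $E=E_1\oplus\Id^{\oplus4}$ carries a $q$-datum. It is simple, since $EM$ contains $R$ for $M\ne0$. Its norm is at least $4$, so Theorem \ref{main} applies.
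\end{proof}

In this example $T_m\ot M$ is a positive multiple of $M$ up to projective summands. So Theorem \ref{mckay} (ii) is false without the assumption on the norm.

\subsection{The dual category}
Let $\M$ be a simple module category of norm $2$, and let $\cD$ be the category of its exact module endofunctors. For $\Phi\in\cD$ we write $s_X:X\ot\Phi(M)\to\Phi(X\ot M)$ for the module structure. By Lemma \ref{exact}, $\cD$ contains all left or right exact module endofunctors. So it is closed under pointwise kernels and cokernels, and under adjoints. A nonzero subobject of $\Id$ kills no simple object, so it equals $\Id$. Thus $\cD$ is a tensor category.

The braiding gives a tensor functor $\alpha:\C_q\to\cD$, where $\alpha(Y)=Y\ot-$ with $s_X=\beta_{X,Y}$. Note that $|\alpha(Y)|=\dim Y$. The following is a form of Bezrukavnikov's theorem on central functors \cite{Be}.

\begin{lemma}\label{image}
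Let $q$ be a root of unity and $G'=PGL_2$, or let $q=1$ and $G'=SL_2$. The subquotients of the objects $\alpha(X)$, $X\in\Rep G'$, form a tensor category equivalent to $\Rep H$ for a closed subgroup scheme $H\subset G'$. Under this equivalence $\alpha$ is the restriction functor.
\end{lemma}

\begin{proof}
Let $X,Y\in\Rep G'$, and let $\Psi\subset\alpha(X)$ and $\Phi\subset\alpha(Y)$ be subobjects. As $\Phi$ is a module subfunctor, $\alpha(\beta_{X,Y})$ maps $\alpha(X)\Phi$ onto $\Phi\alpha(X)$. As $\beta_{X,Y}=\beta_{Y,X}^{-1}$, it also maps $\Psi\alpha(Y)$ onto $\alpha(Y)\Psi$. So it maps $\Psi\Phi$ onto $\Phi\Psi$, and induces an isomorphism $\bar\Psi\bar\Phi\to\bar\Phi\bar\Psi$ for any subquotients $\bar\Psi$ of $\alpha(X)$ and $\bar\Phi$ of $\alpha(Y)$. This isomorphism is induced by the structure map $s_X$ of $\bar\Phi$. Hence it is natural in $\bar\Phi$ and independent of the presentation of $\bar\Phi$. The same holds for $\bar\Psi$.

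So our category is symmetric, and $\alpha$ is a surjective symmetric tensor functor to it. The target of such a functor from a Tannakian category is Tannakian \cite{Be,CEO}. The lemma follows by Tannaka duality.
\end{proof}

\subsection{Key Lemma}
We regard the algebra $k[K]$ of functions on an affine group scheme $K$ as an ind-algebra in $\Rep K$. So it makes sense to speak of $k[K]$-modules in a module category over $\Rep K$.

\begin{lemma}\label{key}
Let $\ch k=p>0$ and let $\M$ be a simple module category of norm $2$ over $\C_1=\Rep SL_2$. Then $\M$ contains a nonzero $k[SL_2]$-module.
\end{lemma}

We need three sublemmas. Let $P$ be a projective generator of $\M$. For $\Phi\in\cD$ put $\omega(\Phi)=\Hom(P,\Phi P)$. Morphisms $f:P\to X\ot P$ and $g:X\ot P\to P$ define an endomorphism of the functor $\omega$ by
$$[g,f](u)=\Phi(g)\circ s_X\circ(X\ot u)\circ f.$$
Let $\cA_n$ be the span of these operators for $X=V^{\ot i}$, $0\le i\le n$. Let $\cA$ be the algebra generated by $\cA_1$.

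\begin{sublemma}\label{s1}
The algebra $\cA$ is finitely generated, of Gelfand--Kirillov dimension at most $5$. The functor $\omega$ sends non-isomorphic simple objects of $\cD$ to non-isomorphic simple $\cA$-modules.
\end{sublemma}

\begin{proof}
We have $[g,f][g',f']=[g\circ(X\ot g'),(X\ot f')\circ f]$, so $\cA_n\cA_m\subset\cA_{n+m}$. By naturality of $s$, the space $\cA_n$ is spanned by the operators with $X=T_m$, $m\le n$. The spaces $\Hom(P,T_m\ot P)\cong\Hom(T_m\ot P,P)$ have dimension $O(\dim T_m)=O(m^2)$, because the norm is $2$. Hence $\dim\cA_n=O(n^5)$.

The formula for $\omega$ identifies right exact endofunctors of $\M$ with bimodules over $\End(P)$, and $\cA_0$ acts through the bimodule structure. So an $\cA$-submodule $B\subset\omega(\Phi)$ defines a right exact quotient $\pi:\Phi\to\Phi'$. Let $f:P\to EP$ and $g:EP\to P$ vary. The object $E(\ker\pi_P)$ is the sum of the images of the maps $E(u)f$ with $u\in B$. The maps $\Phi'(g)$ are jointly injective, since $EP$ is projective. Moreover
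$$\Phi'(g)\circ\pi_{EP}\circ s_V\circ E(u)\circ f=\pi_P\circ[g,f](u)=0.$$
Therefore $s_V$ descends to a morphism $E\Phi'\to\Phi'E$ compatible with $\iota$ and $\eps$. Such a morphism is invertible, its mate being the inverse. By Lemma \ref{exact} and Theorem \ref{main} (i), $\Phi'$ is a quotient of $\Phi$ in $\cD$. Thus $\omega$ preserves simplicity. Testing against the same maps $E(u)f$ and $g$ shows that a morphism of functors which is $\cA$-linear commutes with $s_V$. So $\omega$ is fully faithful as a functor to $\cA$-modules.
\end{proof}

\begin{sublemma}\label{s2}
The subgroup scheme $H\subset SL_2$ of Lemma \ref{image} is proper.
\end{sublemma}

\begin{proof}
Choose $N$ such that $\dim\omega(\Phi)\le N$ whenever $|\Phi|\le2^6$. Let $\cY$ be the variety of isomorphism classes of simple $\cA$-modules of dimension at most $N$ \cite{P}. Then $\dim\cY\le5$. Indeed, the image of $\cA$ in the generic representation over an irreducible component is a finitely generated prime PI algebra. Its Gelfand--Kirillov dimension is the transcendence degree of the centre of its ring of fractions \cite[Theorem 10.10]{KL}. This centre contains the coefficients of characteristic polynomials, and these separate the points of the component.

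Let $\Omega\subset\cY\times\cY^6$ consist of the points $(\omega\Phi;\omega\Psi_1,\dots,\omega\Psi_6)$, where $\Phi,\Psi_i\in\cD$ are simple and each $\Psi_i$ is a composition factor of $\Phi\circ\Phi$. An object of $\cD$ is a bimodule with an isomorphism $s_V$ satisfying two equations, and all dimensions here are bounded. So membership in $\Omega$ is a first order condition on finitely many matrix entries, and $\Omega$ is constructible by Chevalley's theorem. The projection $\Omega\to\cY$ has finite fibres, so $\dim\Omega\le5$.

Suppose that $H=SL_2$. Then $\alpha$ sends non-isomorphic simple modules to non-isomorphic simple objects. Let $W$ be the simple module of highest weight $2$, and denote Frobenius twists by $W^{(r)}$. The points $y_r=\omega\alpha(W^{(r)})\in\cY$ are distinct. For distinct $r_1,\dots,r_6$ the module $X=V^{(r_1)}\ot\cdots\ot V^{(r_6)}$ is simple by Steinberg's theorem, and each $W^{(r_i)}$ is a composition factor of $X\ot X$. Hence $(y_{r_1},\dots,y_{r_6})$ lies in the image of $\Omega\to\cY^6$. Some infinite subset of $\{y_r\}$ has irreducible closure $\cY'$, and the tuples of its distinct elements are dense in $(\cY')^6$. So $\dim\Omega\ge6$, a contradiction.
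\end{proof}

The last sublemma uses the Taylor homomorphism, familiar from the theory of differentiably simple rings.

\begin{sublemma}\label{s3}
Let $C$ be a finitely generated $k$-algebra with a $k$-linear derivation $\partial$. If $C$ has a nonzero finite dimensional module, then so does the Ore extension $C[\xi;\partial]$.
\end{sublemma}

\begin{proof}
Let $\pi:C\to\operatorname{Mat}_n(k)$ be a representation with $n\ge 1$. Let $D$ be the ring of formal divided power series in $y$. By the Leibniz rule, $c\mapsto\sum_j\pi(\partial^jc)y^{(j)}$ is a homomorphism $C\to\operatorname{Mat}_n(D)$. In characteristic $p$ a series without constant term has zero $p$-th power, so finitely generated subalgebras of $D$ are finite dimensional. Thus the kernel $I$ of our homomorphism is a proper $\partial$-stable ideal of finite codimension. Let $\xi$ act on $C/I$ by $\partial$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
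The action on $\M$ factors through $\Rep H$. It suffices to find a nonzero $k[H]$-module in $\M$. Let $K$ be the reduced identity component of $H$. The algebra $\Ind_K^Hk$ is finite dimensional, and its modules in $\Rep H$ form the tensor category $\Rep K$. Its modules in $\M$ form a nonzero finite module category $\M'$ over $\Rep K$; the action is right exact in each variable, hence biexact by rigidity. Since $k[H]=\Ind_K^Hk[K]$, it suffices to find a nonzero $k[K]$-module in $\M'$.

Let $P'$ be a projective generator of $\M'$. For an ind-algebra $B$ in $\Rep K$ put
$$A(B)=\End_B(B\ot P')=\Hom(P',B\ot P').$$
The $B$-modules in $\M'$ are the same as the finite dimensional right $A(B)$-modules.

By Sublemma \ref{s2}, $K$ lies in a Borel subgroup. Its unipotent radical $K_u$ is trivial or $\mathbb G_a$. The algebra $B_0=k[K/K_u]$ is either $k$ or $\bigoplus_{n\in\BZ}\chi^n$ for a character $\chi$. So $C=A(B_0)$ is finite dimensional, or strongly $\BZ$-graded with finite dimensional components. In both cases it is finitely generated. It has a nonzero finite dimensional module: in the second case the sum $M_0$ of the simple objects of $\M'$ satisfies $\chi\ot M_0\cong M_0$, and such an isomorphism makes $M_0$ a $B_0$-module. This finishes the proof if $K_u$ is trivial.

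Otherwise $k[K]=B_0[x]$, where $x$ is $K$-invariant modulo $B_0$. (For upper triangular matrices, take the product of the entries of the first row.) Filter $k[K]$ by the degree in $x$. The associated graded algebra is $B_0\ot k[x]$, with trivial action on $x$. The functor $\Hom(P',-\ot P')$ is exact, so $A(k[K])$ is filtered with associated graded algebra $C[x]$, where $x$ is central. Thus $A(k[K])=C[\xi;\partial]$, where $\xi$ is a lift of $x$ and $\partial=[\xi,-]$. Now apply Sublemma \ref{s3}, passing between left and right modules by linear duality.
\end{proof}

\subsection{Affine graphs}
When $\C_q$ is semisimple, the Key Lemma is replaced by a computation of the kind made in \cite{EO}.

\begin{lemma}\label{affine}
Let $\M$ be a simple module category of norm $2$. If $q$ is not a root of unity, then $\M\simeq\Rep\mu_n$ for some $n$. If $q=1$ and $\ch k=0$, then either $\M\simeq\Rep F$ for a finite group $F\subset SL_2$, or $\M$ is Jordanian.
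\end{lemma}

\begin{proof}
By Theorem \ref{mckay} (ii), $\M$ is semisimple. We use the notation of Remark \ref{ss}. Call the graph of $\Rep\mu_n$ the $n$-cycle; for $n=2$ it is a double edge, and for $n=1$ a double loop. It has norm $2$. So $\Gamma$ either is a cycle or contains none, in which case it is a tree with at most one loop at each vertex.

In the latter case $g_{ij}=r_j/r_i$ for some $r_i\in k^*$. Equation $(*)$ says that $(r_i)$ is an eigenvector of the adjacency matrix with eigenvalue $-q-q^{-1}$. If $f$ is the characteristic polynomial of this matrix, then $t^{\deg f}f(t+t^{-1})$ is a product of cyclotomic polynomials by Kronecker's theorem. So $q$ is a root of unity, and by our assumptions $q=1$ and $\ch k=0$. As $-2$ is an eigenvalue, $\Gamma$ is bipartite and this eigenvalue is simple. Thus $\Gamma$ is of type $\tilde D$ or $\tilde E$, and the solution is unique. By the classical McKay correspondence it is $\Rep F$.

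For the $n$-cycle with $n\ge3$, the numbers $g_{i,i+1}$ form a periodic orbit of $x\mapsto-q-q^{-1}-1/x$. This transformation has infinite order, so its only periodic points are its fixed points $-q^{\pm1}$. A reflection of the cycle exchanges these two solutions. Hence $\M\simeq\Rep\mu_n$.

For $n\le2$ the solution is determined by the conjugacy class of one $2\times2$ matrix $g=g_{1n}$. For $n=1$ this follows from the normal forms of a nondegenerate binary form, which are $\left(\begin{smallmatrix}0&1\\\lambda&0\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}0&1\\-1&1\end{smallmatrix}\right)$. We have $\Tr g=\Tr g^{-1}=-q-q^{-1}\ne0$. So $\det g=1$ and the eigenvalues are $-q^{\pm1}$. If $g$ is diagonalizable we get $\Rep\mu_n$. Otherwise $q=1$, and $\M$ is $\cJ$ or its double cover $\cJ\boxtimes\Rep\mu_2$. Both are Jordanian.
\end{proof}

This proves Theorem \ref{mckay} (iii).

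\subsection{Proof of Theorem \ref{mckay} (iv)}
Let $\M$ be an indecomposable exact module category over $\C_q(H)$. It is finite, and for any $M\ne0$ every object is a quotient of some $Y\ot M$ \cite[Chapter 7]{EGNO}. As $Y$ is a quotient of some $X\ot\cO_H$, the category $\M$ is simple over $\C_q$. If $d$ is its dimension function, then $Y\mapsto d(Y\ot M)$ is a dimension function on $\C_q(H)$ with the same eigenvalue. By Lemma \ref{CH} this eigenvalue is $2$.

Conversely, let $\M$ be simple of norm $2$ and not Jordanian. Let $H\subset PGL_2$ be given by Lemma \ref{image}.

{\bf Step 1.} {\em The category $\M$ contains a nonzero $\cO$-module $N$.}
If $\bar q=1$, let $\M'$ be the restriction of $\M$ to $\C_1\subset\C_q$. Otherwise let $\Ve^{-}_{\BZ/2}$ be the category of $\BZ/2$-graded spaces with the nontrivial associator. Then $\C_1$ is the diagonal subcategory of $\C_{-1}\boxtimes\Ve^-_{\BZ/2}$, so it acts on $\M'=\M\boxtimes\Ve^-_{\BZ/2}$. As an $\cE$-module category, $\M'$ is $\M$ or $\M\oplus\M$. In both cases $\M'$ has a dimension function with eigenvalue $2$ over $\C_1$. Choose a simple module subcategory of $\M'$. It has norm $2$ and is not Jordanian. By Lemma \ref{key} or Lemma \ref{affine} it contains a nonzero $k[SL_2]$-module; in $\Rep F$ one takes the functions on $F$. Restrict this module to $\cO$ and take a nonzero component.

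{\bf Step 2.} {\em The group scheme $H$ is finite.}
Put $\cU=\C_q(1)$. The formula $\Psi(Y)=Y\ot_\cO N$ defines a nonzero right exact $\C_q$-module functor $\cU\to\M$. Its right adjoint $\Psi'$ is a module functor, and is exact by Lemmas \ref{CH} and \ref{exact}. So $Q=\Psi\Psi'$ is right exact and lies in $\cD$. The counit $Q\to\Id$ is nonzero, hence surjective.

For $X\in\cE$ we have $X\ot\cO\cong\cO^{\oplus\dim X}$ in the braided category $\cU$. So the module endofunctor $X\ot-$ of $\cU$ is isomorphic to $\Id^{\oplus\dim X}$. Consequently
$$\alpha(X)\,Q\cong\Psi\circ(X\ot-)\circ\Psi'\cong Q^{\oplus\dim X},$$
and $\alpha(X)$ is a quotient of $Q^{\oplus\dim X}$. Thus $\Rep H\subset\cD$ lies in the category of subquotients of sums of copies of $Q$, which is finite by \cite[Proposition 2.14]{D}. Being closed under subquotients, $\Rep H$ is finite as well. Hence $H$ is finite.

{\bf Step 3.} {\em The action extends to $\C_q(H)$.}
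Evaluation at the identity is an algebra map $\cO_H\to k$ of representations of $H$. By Lemma \ref{image} it gives a map of ind-algebras $\alpha(\cO_H)\to\Id$ in $\cD$. In other words, every $M\in\M$ is naturally an $\cO_H$-module, and the module structure on $X\ot M$ is obtained from that on $M$ by the braiding. Therefore $(Y,M)\mapsto Y\ot_{\cO_H}M$ is an action of $\C_q(H)$ which extends that of $\C_q$. It is right exact in each variable, hence biexact by rigidity. It is indecomposable because $\M$ is simple.

Take $T_m$ as in Theorem \ref{mckay} (ii). A projective object $Y\in\C_q(H)$ is a summand of $T_m\ot T_m\ot Y$, so it sends all objects of $\M$ to projective ones. Thus $\M$ is exact over $\C_q(H)$. This completes the proof. \qed

\section{Some applications}
\subsection{Finite subgroup schemes of $SL_2$}
For a finite group scheme $F$ and $\psi\in H^2(F,\mathbb G_m)$, let $\Rep(F,\psi)$ be the category of projective representations of $F$ with multiplier $\psi$.

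\begin{corollary}\label{schemes}
Let $\ch k>0$. The assignment $(F,\psi)\mapsto\Rep(F,\psi)$ is a bijection from the conjugacy classes of pairs, with $F\subset SL_2$ a finite subgroup scheme, to the equivalence classes of simple module categories of norm $2$ over $\Rep SL_2$.
\end{corollary}

\begin{proof}
We have $\C_1(H)=\Rep\tilde H$, where $\tilde H\subset SL_2$ is the preimage of $H$. By \cite{G}, the indecomposable exact module categories over $\Rep\tilde H$ are the categories $\Rep(F,\psi)$ with $F\subset\tilde H$. So the assignment is well defined and surjective by Theorem \ref{mckay} (iv).

The internal endomorphism algebra of a nonzero $W\in\Rep(F,\psi)$ is $\Ind_F^{SL_2}\End_k(W)$. This is an Azumaya algebra, and the spectrum of its centre is $SL_2/F$. The stabilizer of the base point is $F$, and its action on the fibre $\End_k(W)$ determines $\psi$. Another point gives a conjugate pair. So the assignment is injective.
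\end{proof}

\subsection{Some Frobenius algebras}\label{frob}
Let $q^2=-1$. Let $R$ be a local Frobenius algebra with form $\tau$ and Casimir element $\sum x_i\ot y_i$. Let $\M_R$ be the direct sum of $\Ve$ and the category of finite dimensional $R$-modules, and let $E$ be the sum of induction and restriction. The form $\tau$ makes $E$ self-adjoint, and $(*)$ becomes
$$\tau(1)=0,\qquad\sum x_iy_i=0.$$
If these equations hold, we get a simple $q$-datum. Its graph has two vertices, with $\dim R$ arrows in one direction and one arrow in the other, so the norm is $\sqrt{\dim R}$. By Theorem \ref{main}, the datum comes from an action of $\C_q$ if and only if $\dim R\ge4$.

For example, let $\ch k=p\in\{2,3\}$ and $R=k[x]/(x^p)$, with $\tau$ the coefficient of $x^{p-1}$. Then $(*)$ holds and $\Gamma$ has no closed ADET subgraph, but the datum does not come from $\C_q$. So the second assumption in Theorem \ref{main} (iii) is needed. The same construction shows that the exception in Theorem \ref{mckay} (iv) is needed.

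\begin{proposition}
Let $\ch k=0$ and $q^2=-1$. There is a simple module category of norm $2$ over $\C_q$ which is not an indecomposable exact module category over any finite tensor category.
\end{proposition}

\begin{proof}
Let $R=k\oplus W\oplus kz$ be the graded algebra with $W=k^2$ and $ww'=b(w,w')z$, where $b=\left(\begin{smallmatrix}0&1\\-1&1\end{smallmatrix}\right)$. Let $\tau$ be the coefficient of $z$. Then $\tau(1)=0$ and $\sum x_iy_i=(2+\Tr b(b^t)^{-1})z=0$. So $\M_R$ is a simple module category of norm $2$. The Nakayama automorphism acts on $W$ by $b^{-1}b^t$ or its inverse, which has infinite order. Inner automorphisms act trivially on $W=\operatorname{rad}R/\operatorname{rad}^2R$. Hence the Nakayama functor $\nu$ of $\M_R$ has infinite order.

On the other hand, for an indecomposable exact module category over a finite tensor category, $\nu$ is a module autoequivalence twisted by the double dual \cite{FSS}. By Radford's formula \cite[7.19]{EGNO}, a positive power of the double dual is isomorphic to the identity as a tensor functor. So a positive power of $\nu$ is an invertible object of the dual tensor category. That category is finite, so $\nu$ has finite order.
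\end{proof}

\end{document}
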